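\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[$\cZ$-compactifiability is not a proper homotopy invariant]{$\cZ$-compactifiability of manifolds is not a proper homotopy invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

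\begin{abstract}
For every $n\geq 10$ with $n\equiv 2 \pmod 4$ we construct two contractible open $n$-manifolds of the same simple proper homotopy type, exactly one of which admits a $\cZ$-compactification. So $\cZ$-compactifiable manifolds cannot be characterized by invariants of simple proper homotopy type, in contrast with collarable manifolds, pseudo-collarable manifolds and $\cZ$-compactifiable Hilbert cube manifolds. In particular, the Chapman--Siebenmann conditions cannot be completed to a characterization by any hypothesis on the fundamental group, homology or shape of the end. The obstruction is an Arf invariant over $\FF_2(t)$ that comes from Cappell's counterexample to connected sum splitting.
\end{abstract}
\maketitle

Siebenmann's thesis \cite{Sie65} set the pattern for the study of ends of high-dimensional manifolds: a geometric structure exists at infinity exactly when certain homotopy-theoretic invariants of the end behave well. His structure was an open collar. Many manifolds of interest have no collar, and two weaker structures have been studied in its place. One is a pseudo-collar. The other is a \emph{$\cZ$-compactification}, which adds a boundary that need not be a manifold but can be instantly pushed into the interior. For Hilbert cube manifolds the second notion is completely understood.

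\begin{theorem}[\cite{CS76}]\label{CS}
A Hilbert cube manifold $X$ is $\cZ$-compactifiable if and only if
\begin{enumerate}
\item $X$ is inward tame,
\item the finiteness obstruction $\sigma_\infty(X)$ vanishes, and
\item the torsion obstruction $\tau_\infty(X)$ vanishes.
\end{enumerate}
\end{theorem}

The same conditions govern the finite-dimensional theory.

\begin{theorem}[\cite{Sie65,GT06,GG20}]\label{known}
Let $M$ be a one-ended open manifold of dimension at least $6$.
\begin{enumerate}[(a)]
\item $M$ has an open collar neighborhood of infinity if and only if it satisfies (1) and (2) and its fundamental group at infinity is stable.
\item $M$ is pseudo-collarable if and only if it satisfies (1) and (2) and its fundamental group at infinity is perfectly semistable.
\item $M\times[0,1]$ is $\cZ$-compactifiable if and only if $M$ satisfies (1)--(3).
\end{enumerate}
\end{theorem}

Parts (a) and (b) were extended to manifolds with noncompact boundary in \cite{GG20} and \cite{Gu20}. What is missing from this list is a characterization of $\cZ$-compactifiability for $M$ itself. The problem goes back to \cite{CS76} and \cite{GT03}, and both \cite{GG20} and \cite{Gu20} single it out as a major open one. Every condition above depends only on the simple proper homotopy type. One might therefore expect an answer consisting of (1)--(3), perhaps with further conditions of the same nature. We prove that there is no such answer.

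\begin{theorem}[Main Theorem]\label{main}
Let $n\geq10$ and $n\equiv2\pmod 4$. There are contractible open PL $n$-manifolds $M$ and $M'$, and a simple proper homotopy equivalence $M'\to M$, such that $M$ is $\cZ$-compactifiable and $M'$ is not.
\end{theorem}

Simple proper homotopy equivalent polyhedra have homeomorphic products with the Hilbert cube $Q$ (see \cite{Wes71,CS76}). This gives the following.

\begin{corollary}\label{cor}
For these $n$, whether a contractible open $n$-manifold $M$ is $\cZ$-compactifiable is not determined by its simple proper homotopy type, nor by the homeomorphism type of $M\times Q$.
\end{corollary}

\begin{remark}
Since $M'\times Q\approx M\times Q$ is $\cZ$-compactifiable, $M'$ satisfies (1)--(3). We will also see that $M$ is not pseudo-collarable (Proposition \ref{notpc}). Thus, as by-products, the pair settles Questions 1 and 5 of \cite{Gu20}. Theorem \ref{main} says more than that (1)--(3) are insufficient: no homotopy-theoretic obstruction at all can detect the failure for $M'$.
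\end{remark}

The closest earlier work is the following. Guilbault \cite{Gui01} found a $2$-dimensional polyhedron that satisfies (1)--(3) and is not $\cZ$-compactifiable, while Ferry \cite{Fer00} showed that such polyhedra become $\cZ$-compactifiable after multiplication by a finite-dimensional cube. Gu \cite{Gu22} constructed $\cZ$-compactifiable manifolds with noncompact boundary that are not pseudo-collarable. Kim \cite{Kim26} used surgery to produce properly homotopy equivalent contractible open manifolds that are not homeomorphic. His examples are interiors of compact manifolds, so all of them are $\cZ$-compactifiable.

Here is the strategy. The fundamental group at infinity of $M$ is a tower in which each new generator is made a commutator by the previous one, an idea taken from Guilbault and Tinsley \cite{GT03}. At the $j$th level of the tower there is an involution $c_j$. We obtain $M'$ by surgery, inserting at that level Cappell's quadratic form \cite{Cap74} for two conjugates of $c_j$ that lie at distance about $j^2$ in a fixed covering space. In any $\cZ$-compactification, local duality confines each of these involutions to a ball of radius $O(j)$. The two balls are then separated by a region that behaves homologically like the neck of a connected sum, and Cappell's form does not allow such a neck. To make the last step precise we use a twisted version of the invariant of Browder and Livesay \cite{BL67}. Arf invariants over $\FF_2[t]$ are the known way to detect Cappell's elements; see \cite{CD04}.

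We fix terminology in \S\ref{conv}. Sections \ref{local} and \ref{BLsec} develop the two tools, local duality and the twisted invariant. The manifolds are built in \S\ref{build}, and the two halves of Theorem \ref{main} are proved in \S\ref{yes} and \S\ref{no}. We end with some questions.

\section{Conventions, notation, and terminology}\label{conv}

Manifolds and submanifolds are PL, and an \emph{open} manifold is noncompact without boundary. Throughout, $n=2m$ with $m\geq5$ odd.

A \emph{$\cZ$-compactification} of a manifold $M$ is a metrizable compactification $\overline M=M\sqcup Z$ with a homotopy $h_s\colon\overline M\to\overline M$ such that $h_0=\mathrm{id}$ and $h_s(\overline M)\subseteq M$ for $s>0$. Then $\overline M$ is an ANR, and $U\setminus Z\hookrightarrow U$ is a homotopy equivalence for every open $U\subseteq\overline M$; see \cite{Gui16}.

\emph{Simple proper homotopy equivalences} are the infinite simple equivalences of \cite{Sie70}. We need only one sufficient condition. Suppose that two manifolds are cut into corresponding compact blocks by locally finite families of disjoint closed hypersurfaces. A map that restricts to a simple homotopy equivalence on each block and each hypersurface is a simple proper homotopy equivalence.

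Let $F=\FF_2(t)$ and $\wp(x)=x^2+x$. A nonsingular quadratic form $\psi$ on a finite-dimensional $F$-space has an invariant
\[
\Arf(\psi)=\sum\psi(e_i)\psi(f_i)\in F/\wp(F),
\]
where $\{e_i,f_i\}$ is a symplectic basis for the polar form. It is additive and is unchanged when $\psi$ is multiplied by a nonzero scalar. If $\psi$ vanishes on a subspace $\Lambda$, the induced form on $\Lambda^\perp/\Lambda$ has the same invariant. A pole of an element of $\wp(F)$ has even order, so
\begin{equation}\label{odd}
t^k+t^{-k}\notin\FF_2+\wp(F)\qquad\text{for odd }k.
\end{equation}

A principal bundle with discrete group over a simplicial complex is described by a cocycle on the oriented edges. The \emph{support} $|\alpha|$ of a cocycle $\alpha$ is the union of the closed simplices that contain an edge with nontrivial value. If all loops in a subcomplex have trivial holonomy, the cocycle can be chosen trivial on that subcomplex. Cocycles with pairwise disjoint supports combine to a cocycle with values in the free product of their groups.

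\section{Homology near a $\cZ$-boundary}\label{local}

In this section $M$ is any one-ended orientable open $n$-manifold with a $\cZ$-compactification $\overline M=M\sqcup Z$. Let $N_0\supset N_1\supset\cdots$ be a cofinal sequence of closed connected manifold neighborhoods of infinity. Each $\overline N_i=N_i\cup Z$ is a compact ANR, and $N_i\hookrightarrow\overline N_i$ is a homotopy equivalence. Being a Peano continuum, $\overline N_0$ has a geodesic metric \cite{Bin49}, and we fix one.

The first lemma is a duality argument of the kind used for group boundaries in \cite{Bes96}.

\begin{lemma}\label{lc}
For every $\epsilon>0$ there is $\delta>0$ with the following property. For each $i$ there is $i'\geq i$ such that every reduced integral cycle in $N_{i'}$ of diameter less than $\delta$ bounds a chain in $N_i$ of diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and let $U$ be a small open neighborhood of $z$ in $\overline M$. Choose $\lambda\colon\overline M\to[0,1]$ that vanishes off $U$ and is positive at $z$. The homotopy $x\mapsto h_{s\lambda(x)}(x)$ is stationary off $U$, and its final map misses $z$. It therefore misses an open neighborhood $U_1\subseteq U$ of $z$. Hence the inclusion
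\begin{equation}\label{zero}
(\overline M,\overline M\setminus U)\longrightarrow(\overline M,\overline M\setminus U_1)
\end{equation}
induces zero on \v Cech cohomology. Choose open neighborhoods $V\subseteq U_2$ of $z$ such that the closure of $U_2$ lies in $U_1$ and $V$ contracts in $U_2$. Reduced cycles in $V\cap M$ then bound in $U_2\cap M$.

Let $C\subset M$ be compact. Take $s>0$ so small that the tracks of $\overline M\setminus U_1$ under $h$ miss $U_2$ up to time $s$. Let $C'\subset M$ be a compact set containing $h_s(\overline M)$ and the tracks of $C$ up to time $s$. The inclusion $(C,C\setminus U)\to(C',C'\setminus U_2)$ is homotopic to $h_s|C$, which factors through \eqref{zero}. So it also induces zero on \v Cech cohomology. By duality in $M$, the map
\[
H_*\big(U_2\cap M,\,(U_2\cap M)\setminus C'\big)\longrightarrow H_*\big(U\cap M,\,(U\cap M)\setminus C\big)
\]
is zero. A reduced cycle in $(V\cap M)\setminus C'$ is the boundary of a class in the first group, so it bounds in $(U\cap M)\setminus C$.

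The sets $V$ do not depend on $C$. Cover $Z$ by finitely many of them, with the corresponding sets $U$ of diameter less than $\epsilon$, and let $\delta$ be a Lebesgue number for this cover of some $\overline N_k$.
\end{proof}

Now fix a regular covering $p\colon\widehat N\to\overline N_0$ with deck group $\pi$, and lift the geodesic metric to a metric $d$. Write $\widehat N_i=p^{-1}(N_i)$. The point of the next statement is that $\kappa$ does not depend on $i$.

\begin{proposition}\label{uniform}
Fix $q\geq1$ and coefficients $\ZZ$ or $\FF_2$. Suppose that for each $i$ there is $\kappa_i$ such that every $q$-cycle in $p^{-1}(\overline N_i)$ bounds in $p^{-1}(\overline N_i)$ within distance $\kappa_i$ of its support. Then there is $\kappa$ with the following property. For each $i$ there is $i'>i$ such that every $q$-cycle in $\widehat N_{i'}$ bounds in $\widehat N_i$ within distance $\kappa$ of its support.
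\end{proposition}

\begin{proof}
Choose $\epsilon$ so that $p$ maps each ball of radius $10\epsilon$ isometrically onto a ball. Put $\delta_{q+1}=\epsilon$. Given $\delta_k$, choose $\delta_{k-1}\leq\delta_k/2$ so that $3\delta_{k-1}$ is less than the number that Lemma \ref{lc} provides for $\delta_k/2$. Fix $l$ so that every point of $\overline N_l$ is at distance less than $\delta_0$ from $Z$.

Given $i$, put $i_{q+1}=i$ and let $i_{k-1}>\max(i_k,l)$ be an index that Lemma \ref{lc} provides for $\delta_k/2$ and $i_k$. Put $i'=i_0$. We define a chain map $\theta$ on the singular simplices of $\overline N_l$ of dimension $k\leq q+1$ and diameter less than $\delta_0$, so that $\theta\sigma$ lies in $N_{i_k}$ and within $\delta_k$ of $\sigma$. If $\sigma$ lies in $N_{i'}$, let $\theta\sigma=\sigma$. Send any other vertex to a point of $N_{i'}$ within $\delta_0$ of it. For any other $k$-simplex, $\theta\partial\sigma$ is a reduced cycle in $N_{i_{k-1}}$ of diameter at most $3\delta_{k-1}$, and Lemma \ref{lc} supplies $\theta\sigma$.

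Since $\theta$ moves supports by at most $\epsilon$, it lifts to a chain map $\hat\theta$ on the small simplices of $p^{-1}(\overline N_l)$. A $q$-cycle $y$ in $\widehat N_{i'}$ bounds a chain $c$ in $p^{-1}(\overline N_l)$ within $\kappa_l$ of its support. After subdividing $y$ and $c$, the chain $\hat\theta c$ is defined, lies in $\widehat N_i$, and has boundary $y$. Take $\kappa=\kappa_l+\epsilon$.
\end{proof}

\section{Browder--Livesay invariants with dihedral coefficients}\label{BLsec}

\subsection{The invariant}
Give $F^2$ a basis $\eps_+,\eps_-$ and the symmetric pairing with $\langle\eps_+,\eps_-\rangle=1$ and $\langle\eps_\pm,\eps_\pm\rangle=0$. For $k\in\ZZ$ define an isometry $r_k$ by $r_k\eps_\pm=t^{\pm k}\eps_\mp$. The reflections $r_0$ and $r_1$ generate an infinite dihedral group $\DD$. The conjugates of $r_0$ are the $r_k$ with $k$ even, and those of $r_1$ are the $r_k$ with $k$ odd.

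A $\DD$-bundle over $X$ gives a local system $\cE$ with fiber $F^2$. The two coordinate lines form a double cover $\widetilde X$ with involution $T$. On it there is a tautological rank one system $\cL$, and $\cL_x$ is paired perfectly with $\cL_{Tx}$. Homology of subsets of $\widetilde X$ is taken with coefficients in $\cL$. Thus $H_*(\widetilde X)=H_*(X;\cE)$.

Let $X$ be a compact $2q$-manifold. Represent a class in $H_q(\widetilde X)$ by a PL cycle $z$ in the interior whose projection to $X$ is in general position. Then $z$ meets $Tz$ in finitely many points. Weight each point by pairing the coefficients of the two simplices involved. The points $x$ and $Tx$ have the same weight. Let $\psi(z)\in F$ be the sum of the weights over one point from each $T$-orbit. This function has the following property.
\begin{equation}\label{bounds}
\parbox{0.82\textwidth}{If $X$ lies in the boundary of a $(2q+1)$-manifold $X_1$, the bundle extends over $X_1$, and $z$ bounds in $\widetilde X_1$, then $\psi(z)=0$.}
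\end{equation}
Indeed, if $z=\partial c$ with $c$ in general position, then $c\cap Tc$ is an invariant $1$-chain with constant coefficients and boundary $z\cap Tz$. It descends to $X_1$, where its boundary has total weight zero. Applying this to $X\times[0,1]$ shows that $\psi$ is defined on homology. It is a quadratic form whose polar form is the intersection number $\beta(z,z')=z\cdot Tz'$. For constant coefficients this is the form of \cite{BL67}; see also \cite{HM78}.

A \emph{characteristic decomposition} of a double cover is a splitting $\widetilde X=X^+\cup X^-$ along a properly embedded bicollared hypersurface, with $TX^+=X^-$. By transversality such decompositions exist and can be extended from $\partial X$ to $X$.

Let $A$ be a closed $(2m-1)$-manifold with a $\DD$-bundle such that
\begin{equation}\label{adm}
H_{m-1}(A;\cE)=H_m(A;\cE)=0.
\end{equation}
Choose a characteristic decomposition with $A^+\cap A^-=W$, and put
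\[
K^\pm=\ker\big(H_{m-1}(W)\to H_{m-1}(A^\pm)\big).
\]
By Mayer--Vietoris, $H_{m-1}(W)=K^+\oplus K^-$, and $K^+$ maps isomorphically to $H_{m-1}(A^-)$. If $z\in K^+$ and $z'\in K^-$, then $z$ and $Tz'$ both bound in $A^+$, so $\beta(z,z')=0$. Hence $\psi|K^+$ is nonsingular, and we define
\[
\BL(A,\cE)=\Arf(\psi|K^+).
\]

\begin{lemma}\label{bounding}
Suppose that $A=\partial D$, with $D$ compact, and that the bundle extends over $D$. Then the form $\psi_D$ on $H_m(\widetilde D)$ is nonsingular, and $\BL(A,\cE)=\Arf(\psi_D)$ for every choice of characteristic decomposition.
\end{lemma}

\begin{proof}
Nonsingularity follows from \eqref{adm} and duality. Extend the decomposition over $D$, with $D^+\cap D^-=\cW$. Let $\Lambda\subseteq H_m(\widetilde D)\oplus K^+$ be the image of $H_m(A^+\cup D^-)$ under inclusion and the Mayer--Vietoris boundary. It suffices to show that $\psi_D\oplus\psi$ vanishes on $\Lambda$ and that $\Lambda^\perp\subseteq\Lambda$.

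Near $W$, write $\widetilde D$ as $W\times\mathbb R\times[0,\infty)$, with $T(w,s,r)=(Tw,-s,r)$ and $D^+=\{s\geq0\}$. Let $(x,z)\in\Lambda$. We may represent $x$ by a cycle that equals $z\times\gamma$ near $W$, where $\gamma$ is the union of the ray $\{s\geq0,\,r=0\}$ and a ray into the quadrant $\{s<0,\,r>0\}$, and that otherwise lies in $\inte A^+\cup\inte D^-$. Then $x$ and $Tx$ meet only in $W$. Push $x$ into the interior so that $\gamma$ meets its mirror image in a single transverse point. Now $x\cap Tx$ is a copy of $z\cap Tz$ with the same weights, so $\psi_D(x)=\psi(z)$.

Let $(x,z)\in\Lambda^\perp$. The space $\Lambda$ contains the image of $H_m(D^-)$, paired with $0\in K^+$. By duality in $D^+$, the form $\beta$ pairs $H_m(D^-)$ perfectly with $H_m(D^+,\partial D^+)=H_m(\widetilde D,A^+\cup D^-)$. So $x$ comes from $H_m(A^+\cup D^-)$. After subtracting an element of $\Lambda$ we may assume that $x=0$.

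Write $z=\partial c$ with $c\in H_m(A^+,W)$. For any $c'\in H_m(D^-,A^-)$, the class $\partial c'\in H_{m-1}(A^-)$ is the image of a unique $z'\in K^+$. This $z'$ bounds in both $A^+$ and $D^-$, so it is the second coordinate of an element of $\Lambda$. Hence
\[
0=z\cdot Tz'=c\cdot\partial Tc'=c\cdot Tc',
\]
where the intersections are taken in $W$, $A^+$ and $D^+$ respectively. The last pairing is perfect, so $c$ vanishes in $H_m(D^+,\cW)=H_m(\widetilde D,D^-)$. It follows that $c$, regarded as a class of $(A^+\cup D^-,D^-)$, lifts to $H_m(A^+\cup D^-)$. The image of the lift in $H_m(\widetilde D)$ comes from $H_m(D^-)$. Thus $(0,z)\in\Lambda$.
\end{proof}

\subsection{Necks}
For a connected sum, with $r_0$ carried by one summand and $r_1$ by the other, the invariant does not involve $t$. We need the same conclusion when the neck is only homological, and when cycles in it bound only after leaving $A$.

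\begin{lemma}\label{linear}
Let $\psi$ be a nonsingular quadratic form on $\cH$ that vanishes on subspaces $\Lambda_1$ and $\Lambda_2$. Let $p$ and $p'$ be orthogonal projections that preserve $\Lambda_1$ and $\Lambda_2$ and satisfy $(p-p')\cH\subseteq\Lambda_1+\Lambda_2$. Then $\Arf(\psi|p\cH)=\Arf(\psi|p'\cH)$.
\end{lemma}

\begin{proof}
The form vanishes on $\Lambda=(\Lambda_1+\Lambda_2)\cap\Lambda_1^\perp=\Lambda_1+(\Lambda_2\cap\Lambda_1^\perp)$. Both projections are self-adjoint, so they preserve $\Lambda$ and $\Lambda^\perp$. Since $\Lambda^\perp\subseteq\Lambda_1^\perp$, we have $(p-p')\Lambda^\perp\subseteq\Lambda$. So $p$ and $p'$ induce the same projection of $\Lambda^\perp/\Lambda$. Its image is both $p\Lambda^\perp/p\Lambda$ and $p'\Lambda^\perp/p'\Lambda$, and these have the Arf invariants of $p\cH$ and $p'\cH$.
\end{proof}

Let $E$ be a triangulated $2m$-manifold, and let $u,v$ be $\ZZ/2$-cocycles on $E$ with disjoint supports. Then $r_0^ur_1^v$ is a $\DD$-cocycle; call its local system $\cE$. The double cover has vertices $(x,\pm)$. The function equal to $\pm1$ at these vertices and linear on simplices gives a characteristic decomposition $E^+\cap E^-=\cW$. Here $E^+$ is $E$ cut open along $\cW/T$, and $\cW=\cW_u\sqcup\cW_v$, where the two parts lie over $|u|$ and $|v|$. The section $\eps_\pm$ trivializes $\cL$ over $E^\pm$. In the trivialization over $E^+$, the pairing of $\cL_x$ with $\cL_{Tx}$ is $\langle\eps_+,r_0\eps_+\rangle=1$ on $\cW_u$ and $\langle\eps_+,r_1\eps_+\rangle=t$ on $\cW_v$.

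\begin{proposition}\label{neck}
In this situation, suppose that $E=E_1\cup E_2$, where $A=E_1\cap E_2$ is a closed bicollared hypersurface in $\inte E$ and a subcomplex. Assume the following.
\begin{enumerate}[(i)]
\item The groups $H_{m-1}$ and $H_m$ of $A$, $E$, $E_1$ and $E_2$ vanish for all local coefficients.
\item There is a continuous function $f\colon E\to\mathbb R$, with $f<-1$ on $|u|$ and $f>1$ on $|v|$, such that every mod $2$ $(m-1)$-cycle in $A\cap f^{-1}[-1,1]$ bounds in $E\setminus(|u|\cup|v|)$.
\end{enumerate}
Then $\BL(A,\cE)$ is represented by an element of $\FF_2$.
\end{proposition}

\begin{proof}
Let $W=\cW\cap\widetilde A=W_u\sqcup W_v$ and $\cH=H_{m-1}(W)$. Then $\cH=\cH_u\oplus\cH_v$ and $\psi=\psi_u\oplus t\psi_v$, where $\psi_u$ and $\psi_v$ are defined over $\FF_2$. The cocycles $r_0^u$ and $r_0^v$, taken separately, give orthogonal splittings $\cH_u=K_u^+\oplus K_u^-$ and $\cH_v=K_v^+\oplus K_v^-$, also defined over $\FF_2$. Let $p$ and $p'$ be the orthogonal projections of $\cH$ onto $K^+$ and $K_u^+\oplus K_v^+$. The Arf invariant of $p'\cH$ is $\Arf(\psi_u|K_u^+)+\Arf(\psi_v|K_v^+)$, which comes from $\FF_2$. So it suffices to verify the hypotheses of Lemma \ref{linear}.

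Let $\Lambda_k$ be the kernel of $\cH\to H_{m-1}(\cW\cap\widetilde E_k)$. By \eqref{bounds}, $\psi$ vanishes on $\Lambda_k$. By Mayer--Vietoris, $\Lambda_1+\Lambda_2$ is the kernel of $\cH\to H_{m-1}(\cW)$. If $z\in\Lambda_k$, then $pz$ and $(1-p)z$ have the same image in $H_{m-1}(\cW\cap\widetilde E_k)$. This image dies in both $E_k^+$ and $E_k^-$, so it is zero because $H_m(\widetilde E_k)=0$. Thus $p$ preserves $\Lambda_k$. The same argument for $u$ and $v$ separately shows that $p'$ preserves $\Lambda_k$.

We claim that $K_u^\pm$ and $K_v^\pm$ die in $E^\pm$. By symmetry it is enough to treat a mod $2$ cycle $z$ representing a class in $K_u^+$. It bounds a chain $c$ in $A$ cut open along $W_u/T$. Subdivide, and write $c=c_1+c_2$ with $f\leq1$ on $c_1$ and $f\geq-1$ on $c_2$. Then $y=z+\partial c_1=\partial c_2$ is a cycle in $A\cap f^{-1}[-1,1]$. The chain $c_1$ misses $|v|$, so it lies in $E^+$. By (ii), $y$ bounds in $E^+$. Hence so does $z$.

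Finally, for $z\in\cH$ the class $pz-p'z=(1-p')z-(1-p)z$ dies in both $E^+$ and $E^-$. Since $H_m(\widetilde E)=0$, it vanishes in $H_{m-1}(\cW)$ and so lies in $\Lambda_1+\Lambda_2$.
\end{proof}

\section{Construction of $M$ and $M'$}\label{build}

\subsection{A tower of groups}
Let $U$ be the additive group $\FF_8\oplus\FF_7$. Define an automorphism by $\tau(x,y)=(\zeta x,-y)$, where $\zeta$ generates $\FF_8^\times$. Both $\tau$ and the element $a=(1,1)$ have order $14$, and $a$ generates $U$ as a $\ZZ[\tau]$-module. The map $\tau-1$ is invertible on $U$. It is also invertible on $H_2(U)=\bigwedge^2_{\FF_2}\FF_8$, where $\tau$ has eigenvalues $\zeta^{-1},\zeta^{-2},\zeta^{-4}$. By the Wang sequence, $U\rtimes_\tau\ZZ$ has $H_1=\ZZ$ and $H_2=0$.

The finite group $P=\mathrm{SL}_2(\FF_{13})$ has $H_1=H_2=0$ and contains an element $a_0$ of order $14$. Put $P_0=P$. For $j\geq1$ take a copy $U_j$ of $U$, let $a_j\in U_j$ correspond to $a$, and put
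\[
P_j=\big\langle P_{j-1},\,U_j\ \big|\ a_{j-1}\,y\,a_{j-1}^{-1}=\tau(y)\ \text{ for }y\in U_j\big\rangle,\qquad c_j=a_j^7 .
\]
The groups $P_j$ are perfect, and $c_j^2=1$. Let
\[
\pi=P*P,\qquad G_j=\pi*P_j .
\]
Killing $U_j$ gives a retraction $G_j\to G_{j-1}$. The group $\pi$ is residually finite. Let $g\in\pi$ be a product of nontrivial elements from its two factors, and put $g_k=g^{k^2}$. The word length of $g_k$ grows quadratically in $k$.

We will use finite quotients $\varphi_j\colon P_j\to\Gamma_j$ in which $a_j$ has order $14$. Let $\Gamma_0=P$. Given $\Gamma_{j-1}$, let the cyclic subgroup generated by the image of $a_{j-1}$ act on $U$ through $\tau$. Let $I_j$ be the induced $\Gamma_{j-1}$-module, and put $\Gamma_j=I_j\rtimes\Gamma_{j-1}$. Extend $\varphi_{j-1}$ to $\varphi_j$ by sending $U_j$ onto $1\otimes U\subseteq I_j$. Two properties matter.
\begin{enumerate}[($\Gamma$1)]
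\item The kernels $\Gamma_j^k$ of $\Gamma_j\to\Gamma_{k-1}$, for $1\leq k\leq j+1$, form a normal series with abelian quotients, and $\Gamma_j^{j+1}=1$.
\item $\varphi_j(c_j)$ is an involution in $I_j$. Since $I_j$ has exponent $14$, each involution in $I_j$ is nontrivial under some homomorphism $I_j\to\ZZ/2$.
\end{enumerate}

\subsection{The manifold $M$}
If a finitely presented group has $H_2=0$, then $H_2$ of a presentation complex is free and spherical, and can be killed by attaching $3$-cells along a basis (compare \cite{Ker69}). In this way we get a finite acyclic $3$-complex $\Pi$ with fundamental group $P$, and a finite $3$-complex $J$ with fundamental group $U\rtimes_\tau\ZZ$ and the homology of a circle. After adding mapping cylinders we may assume that $J$ contains two disjoint circles: an \emph{input} circle representing the generator of $\ZZ$, and an \emph{output} circle representing $a$. The input circle includes as a homology equivalence, and the output circle is null-homologous.

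Let $L_0=\Pi\vee\Pi\vee\Pi$, with a circle $S_0$ in the third summand representing $a_0$. Form $L_j=L_{j-1}\cup J_j$ by attaching a copy $J_j$ of $J$ to $S_{j-1}$ along its input circle, and let $S_j$ be its output circle. Each $L_j$ is acyclic with fundamental group $G_j$. The union $L=\bigcup L_j$ is a locally finite $3$-complex.

Choose concentric PL balls $\Delta_0\supset\Delta_1\supset\cdots$ in $S^n$ that shrink to a point $\infty$. By general position, embed $L$ as a closed subpolyhedron of $S^n\setminus\{\infty\}$ so that $L\setminus\inte\Delta_j=L_j$ and $L\cap\partial\Delta_j=S_j$. Define
\[
M=S^n\setminus(L\cup\{\infty\}).
\]

Choose regular neighborhoods $R_j$ of $L_{j+1}\cup\Delta_{j+1}$ with $R_{j+1}\subset\inte R_j$ and $\bigcap R_j=L\cup\{\infty\}$. The ball $\Delta_{j+1}$ collapses to a cone on $S_{j+1}$. So $R_j$ is a regular neighborhood of the $3$-complex
\[
Y_j=L_{j+1}\cup\mathrm{cone}(S_{j+1}).
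\]
The cone kills $U_{j+1}$, so $\pi_1(R_j)=G_j$, and the inclusions $R_j\subset R_{j-1}$ induce the retractions above. Put
\[
A_j=\partial R_j,\qquad N_j=R_j\cap M,\qquad C_j=R_j\setminus\inte R_{j+1}.
\]

\begin{lemma}\label{middle}
Let $X$ be $A_j$, $N_j$, or $R_j\setminus\inte R_k$ with $k>j$. Then $X\hookrightarrow R_j$ is $(n-4)$-connected. Consequently $\pi_1(X)=G_j$, and $H_{m-1}(X)$ and $H_m(X)$ vanish for all local coefficients.
\end{lemma}

\begin{proof}
The spaces $A_j$ and $R_j\setminus\inte R_k$ are deformation retracts of $R_j\setminus Y_j$ and $R_j\setminus Y_k$, and $N_j$ is the increasing union of the spaces $R_j\setminus\inte R_k$. So the first claim is general position. Since $R_j\simeq Y_j$, the homology of $X$ vanishes in degrees $4$ through $n-5$. This range contains $m-1$ and $m$ because $m\geq5$.
\end{proof}

\subsection{The manifold $M'$}
Let $\xi_j=(\lambda,\mu)$ be the skew-hermitian quadratic form over $\ZZ G_j$ with basis $e_1,f_1,\dots,e_j,f_j$, in which $\lambda(e_k,f_k)=-\lambda(f_k,e_k)=1$, all other values of $\lambda$ on the basis are zero, and
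\[
\mu(e_k)=1+c_k,\qquad \mu(f_k)=1+g_kc_kg_k^{-1}
\]
in $\ZZ G_j/\{x+\bar x\}$. These values are self-conjugate, which is consistent with $\lambda(x,x)=\mu(x)-\overline{\mu(x)}$. The form defines a class $[\xi_j]\in L^s_n(\ZZ G_j)$, and $\xi_0=0$. Each summand is a reduced version of the form in \cite{Cap74}. Under $G_j\to G_{j-1}$, the value $\mu(e_j)$ becomes $1+\bar 1=0$, so the last summand becomes hyperbolic. Hence
\begin{equation}\label{compat}
[\xi_j]\longmapsto[\xi_{j-1}].
\end{equation}

Apply Wall's realization theorem \cite[Theorem 5.8]{Wal99}. It gives a degree one normal map $V_j\to A_j\times[0,1]$ with obstruction $[\xi_j]$, which is the identity on one boundary component and a simple homotopy equivalence $A_j'\to A_j$ on the other. We take $V_0$ to be the product. The construction attaches $m$-handles to $A_j\times[0,1]$ along null-homotopic spheres. Their cores complete to immersed $m$-spheres $e_k,f_k$ with prescribed intersections. Thus $e_k$ meets $f_k$ in one point, and distinct spheres are otherwise disjoint. The sphere $e_k$ has two double points, with loops $1$ and $c_k$, and $f_k$ has two, with loops $1$ and $g_kc_kg_k^{-1}$. Put
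\[
D_j=R_j\cup_{A_j}V_j .
\]
Then $\partial D_j=A_j'$, the inclusion $A'_j\subset D_j$ is an isomorphism on $\pi_1$, and $D_j$ is homotopy equivalent to the wedge of $Y_j$ and the spheres $e_k,f_k$.

The normal map $V_j\cup C_j\cup V_{j+1}\to C_j$ is a simple homotopy equivalence on the boundary. Its obstruction in $L_n^s(\ZZ G_j)$ is the difference between $[\xi_j]$ and the image of $[\xi_{j+1}]$, which is zero by \eqref{compat}. Surgery relative to the boundary \cite[Theorem 3.2]{Wal99} gives a simple homotopy equivalence $C_j'\to C_j$, where $\partial C_j'=A_j'\sqcup A_{j+1}'$. Define
\[
M'=(S^n\setminus\inte R_0)\cup C_0'\cup C_1'\cup\cdots,\qquad N_j'=\bigcup_{k\geq j}C_k'.
\]
The maps on the blocks fit together to give a simple proper homotopy equivalence $M'\to M$. It restricts to a homotopy equivalence on each union of consecutive blocks. So the conclusions of Lemma \ref{middle} about $\pi_1$ and homology hold for the corresponding subsets of $M'$.

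\section{Proof of Theorem \ref{main}: $M$ is $\cZ$-compactifiable}\label{yes}

\begin{lemma}\label{contr}
The manifolds $M$ and $M\cap\inte\Delta_j$ are contractible.
\end{lemma}

\begin{proof}
They are simply connected by general position. Let $O$ be the empty set in the first case and the ball $S^n\setminus\inte\Delta_j$ in the second. By Alexander duality it suffices to show that $O\cup L\cup\{\infty\}$ is \v Cech acyclic.

This set is the decreasing intersection of the polyhedra $Z_k=O\cup L_k\cup\Delta_k$ for $k>j$. The acyclic polyhedron $O\cup L_k$ meets the ball $\Delta_k$ in $S_k$. So $Z_k$ has the homology of $S^2$, with generator the union of two null-homologies of $S_k$, one on each side. The circle $S_{k+1}$ bounds in $J_{k+1}$, so the generator for $Z_{k+1}$ is carried by $J_{k+1}\cup\Delta_{k+1}\subset\Delta_k$. Hence $Z_{k+1}\to Z_k$ is zero on reduced homology and cohomology.
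\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (first half)]
By Lemma \ref{contr}, $M$ and $M'$ are contractible. Triangulate $S^n\setminus\{\infty\}$ so that $L$ is a full subcomplex and the sets $\Delta_j\setminus\{\infty\}$ are subcomplexes. Let $X$ be the closure in $S^n\setminus\{\infty\}$ of the complement of a derived neighborhood of $L$. Then $X$ is a manifold with boundary and $\inte X\approx M$. Each $X_j=X\cap\Delta_j$ is a deformation retract of $M\cap\Delta_j$, and so is contractible. We show that $\overline X=X\cup\{\infty\}$ is a $\cZ$-compactification of $\inte X$.

Since $X_j$ is contractible, there is a map $\varrho_j\colon X\to X$ that is the identity off $X_j$, sends $X_j$ into itself, and is constant on $X_{j+1}$. For the same reason there is a homotopy from $\varrho_j$ to $\varrho_{j+1}$ that is stationary off $X_j$, keeps $X_j$ in itself, and is constant on $X_{j+2}$ at each time. These maps and homotopies extend over $\overline X$ with image in $X$. Concatenate them, placing $\varrho_j$ at time $2^{-j}$. The diameters of the $X_j$ tend to zero, so we obtain a homotopy $h_s$ with $h_0=\mathrm{id}$ and $h_s(\overline X)\subseteq X$ for $s>0$. Now follow $h_s$ by time $s$ of a push into $\inte X$ along a collar of $\partial X$, chosen so that its tracks shrink to zero near $\infty$.
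\end{proof}

\begin{proposition}\label{notpc}
$M$ is not pseudo-collarable.
\end{proposition}

\begin{proof}
Otherwise there are cofinal neighborhoods of infinity $O_0\supset O_1\supset\cdots$ in $N_0$ such that each $\pi_1(O_r)\to\pi_1(O_0)$ has perfect kernel \cite[Theorem 2.5]{GT03}. Choose $j$ with $N_{j-1}\subseteq O_0$, and then $r$ with $O_r\subseteq N_j$. The map $\pi_1(O_r)\to G_j$ is onto, and $c_j$ dies in $G_{j-1}$. So the image in $G_j$ of the perfect kernel contains $c_j$. This image also dies in $G_0$. Mapping by $G_j\to P_j\to\Gamma_j$, we get a nontrivial perfect subgroup of the solvable group $\Gamma_j^1$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main}: $M'$ is not $\cZ$-compactifiable}\label{no}

Suppose that $M'$ has a $\cZ$-compactification. In this section we drop the primes and write $N_i$ and $A_i$ for $N'_i$ and $A'_i$. Use the notation of \S\ref{local} for the covering $\widehat N$ determined by $G_0\to\pi$, and fix a base point $x_0\in\widehat N$. The group $\pi$ acts properly and cocompactly on the geodesic space $\widehat N$. Hence $d(x_0,g_kx_0)$ grows quadratically in $k$.

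\begin{lemma}\label{fill}
There is $\kappa$ with the following property. For each $i$ there is $i'>i$ such that every integral $1$-cycle and every mod $2$ $(m-1)$-cycle in $\widehat N_{i'}$ bounds in $\widehat N_i$ within distance $\kappa$ of its support.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition \ref{uniform}. By Lemma \ref{middle} there is an $(n-4)$-connected map $\overline N_i\to Y_i$, and it has a right homotopy inverse $\sigma$. So any map into $\overline N_i$ from a complex of dimension at most $n-5$ factors through $\sigma$ up to homotopy. Apply this to the $(n-5)$-skeleton of a finite complex dominating $\overline N_i$. All the spaces involved are compact, so the lifted maps and homotopies move points a bounded distance. It follows that every $q$-cycle in $p^{-1}(\overline N_i)$ with $q\leq n-5$ is homologous, within a bounded distance of its support, to the image of a cellular $q$-cycle in the $\pi$-cover $\widehat Y_i$.

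For $q=m-1>3$ this cellular cycle is zero. For $q=1$, note that $\widehat Y_i$ is a tree-like union of finite complexes joined at cut points. Each of them is a copy either of the universal cover of $\Pi$ or of a complex with perfect fundamental group $P_i$. A cellular $1$-cycle is a sum of cycles in the pieces that it meets, and each of these bounds in its own piece.
\end{proof}

The group $\pi_1(\widehat N_j)$ is the kernel of $G_j\to\pi$, which is the free product of the subgroups $sP_js^{-1}$ for $s\in\pi$. Let $\varphi_j^s$ be the homomorphism to $\Gamma_j$ that sends $shs^{-1}$ to $\varphi_j(h)$ and is trivial on the other factors. It defines a $\Gamma_j$-bundle over $\widehat N_j$, which is the translate by $s$ of the bundle of $\varphi_j^1$. The next lemma confines this bundle to a ball whose radius is linear in $j$.

\begin{lemma}\label{confine}
There is $\rho_0$ with the following property. For each $j$ there is $i\geq j$ such that $\varphi_j^1$ is trivial on all loops in $\widehat N_i$ that miss the closed ball of radius $\rho_0+j\kappa$ about $x_0$.
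\end{lemma}

\begin{proof}
The composite of $\varphi_j^1$ with $\Gamma_j\to P$ is induced by $\varphi_0^1$. The bundle of $\varphi_0^1$ is pulled back by a proper map $\widehat N\to\widehat Y_0$ from a bundle with trivial holonomy outside one finite piece. So there is $\rho_0$, independent of $j$, such that all loops in $\widehat N_j$ outside the ball of radius $\rho_0$ have holonomy in $\Gamma_j^1$.

Suppose that all loops in $O$ have holonomy in $\Gamma_j^k$, where $O$ is the part of some $\widehat N_i$ outside the ball of radius $\rho$. On each path component of $O$, holonomy defines a homomorphism from $H_1$ to the abelian group $\Gamma_j^k/\Gamma_j^{k+1}$. By Lemma \ref{fill}, every loop in $\widehat N_{i'}$ outside the ball of radius $\rho+\kappa$ is null-homologous in $O$. So such a loop has holonomy in $\Gamma_j^{k+1}$. By ($\Gamma$1), $j$ steps of this kind finish the proof.
\end{proof}

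\begin{proof}[Proof of Theorem \ref{main} (second half)]
We construct a closed manifold $A$ with a $\DD$-bundle and compute its invariant in two ways.

\smallskip
\emph{Step 1: two distant balls.} Choose $j\geq1$ so large that, with $\rho=\rho_0+j\kappa+1$,
\[
\ell:=d(x_0,g_jx_0)>2\rho+2\kappa+4 .
\]
This is possible because $\ell$ grows quadratically and $\rho$ linearly. Take $i$ from Lemma \ref{confine}, and then $i'$ from Lemma \ref{fill}. Write $\Gamma=\Gamma_j$. Triangulate $N_i$ so that $A_{i'}$ is a subcomplex and the simplices of $\widehat N_i$ have diameter less than $1$. By Lemma \ref{confine}, $\varphi_j^1$ is represented by a cocycle $\alpha$ on $\widehat N_i$ supported in the ball of radius $\rho$ about $x_0$. Its translate $s\alpha$ represents $\varphi_j^s$.

By residual finiteness, choose a normal subgroup $\pi'\subset\pi$ of finite index with two properties. The ball of radius $2\ell$ about $x_0$ maps isometrically onto a ball in $\widehat N/\pi'$, and the elements $1,g_1^{\pm1},\dots,g_j^{\pm1}$ are distinct modulo $\pi'$.

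The cocycles $s\alpha$ with $s\in\pi'\cup\pi'g_j$ have disjoint supports. They combine to a cocycle with values in a free product of copies of $\Gamma$, one for each such $s$. Map the copies with $s\in\pi'$ to the first factor of $\Gamma*\Gamma$, and the others to the second. The result descends to a $\Gamma*\Gamma$-cocycle $\Phi=\alpha_1\alpha_2$ on
\[
E_0=\widehat N_i/\pi' .
\]
Here $\alpha_1$ and $\alpha_2$ are supported in the balls of radius $\rho$ about the images of $x_0$ and $g_jx_0$.

Consider the loop $sc_ks^{-1}$, for any $s\in\pi$ and $k\geq1$. Its holonomy in the large free product has order at most two, so it is conjugate into one factor. Its projections to the factors are the values of the homomorphisms $\varphi_j^{s'}$. Put $\gamma=\varphi_j(c_j)$. We conclude:
\begin{equation}\label{hol}
\parbox{0.82\textwidth}{The $\Phi$-holonomy of $sc_ks^{-1}$ is trivial unless $k\leq j$ and $s\in\pi'\cup\pi'g_j$. For $k=j$ it is conjugate to the copy $\gamma_1$ of $\gamma$ in the first factor if $s\in\pi'$, and to the copy $\gamma_2$ in the second factor if $s\in\pi'g_j$.}
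\end{equation}

\smallskip
\emph{Step 2: a dihedral bundle.} Write $\Gamma=I\rtimes\Theta$, with $I=I_j$ and $\Theta=\Gamma_{j-1}$. Let $E\to E_0$ be the finite cover defined by $\Phi$ and the map $\Gamma*\Gamma\to\Theta\times\Theta$. Its sheets are indexed by pairs $(\theta_1,\theta_2)$, on which $\Gamma*\Gamma$ acts on the right. Let $A\subset E$ be the preimage of $A_{i'}$.

Let $\omega_1,\omega_2\in\Theta$ and homomorphisms $\chi_1,\chi_2\colon I\to\ZZ/2$ be given; we choose them in Step 4. Consider an edge of $E_0$ on which $\alpha_1=y\eta$, with $y\in I$ and $\eta\in\Theta$. On its lift starting in the sheet $(\theta_1,\theta_2)$, put
\[
u=\begin{cases}\chi_1(\theta_1y\theta_1^{-1})&\text{if }\theta_2=\omega_2,\\ 0&\text{otherwise.}\end{cases}
\]
Define $v$ from $\alpha_2$, $\chi_2$ and $\omega_1$ in the same way, with the two coordinates exchanged. These formulas respect multiplication in each factor $\Gamma$. So $u$ and $v$ are cocycles, supported over $|\alpha_1|$ and $|\alpha_2|$. For the same reason, the holonomy of $r_0^ur_1^v$ along a lifted path depends only on the initial sheet and on the $\Phi$-holonomy of the path. Let $\cE$ be the local system of $r_0^ur_1^v$.

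\smallskip
\emph{Step 3: the invariant lies in $\FF_2$.} We apply Proposition \ref{neck}. The hypersurface $A$ cuts $E$ into finite covers of $N_i\setminus\inte N_{i'}$ and $N_{i'}$, so hypothesis (i) follows from Lemma \ref{middle}.

Let $r$ denote distance from the image of $x_0$ in $\widehat N/\pi'$, and let $f$ be the function $r-(\rho+\kappa+2)$ pulled back to $E$. Then $f<-1$ on $|u|$ and $f>1$ on $|v|$. The shell
\[
\Sigma=\{x\in E_0:\rho<r(x)<\rho+2\kappa+4\}
\]
misses the support of $\Phi$. So its preimage in $E$ is a disjoint union of copies of $\Sigma$. Also, $\Sigma$ lifts isometrically to $\widehat N_i$. A mod $2$ $(m-1)$-cycle in $A\cap f^{-1}[-1,1]$ is a sum of cycles in these copies. Each summand corresponds to a cycle in $\widehat N_{i'}$, which by Lemma \ref{fill} bounds in $\widehat N_i$ within distance $\kappa$. This null-homology stays in the shell. Thus (ii) holds, and
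\begin{equation}\label{first}
\BL(A,\cE)\ \text{ is represented by an element of }\FF_2 .
\end{equation}

\smallskip
\emph{Step 4: the invariant does not lie in $\FF_2$.} The inclusion $A_{i'}\subset D_{i'}$ is an isomorphism on $\pi_1$. So $A$ bounds a finite cover $D$ of $D_{i'}$, and the bundles extend over $D$. By Lemma \ref{bounding}, $\BL(A,\cE)=\Arf(\psi_D)$.

Let $(e,f)$ range over the lifts to $D$ of the intersecting pairs $(e_k,f_k)$, for $k\leq i'$. Trivialize $\cE$ along $e$ and $f$ from their common point. The classes $e\otimes\eps_\pm$ and $f\otimes\eps_\pm$ form a basis of $H_m(D;\cE)$. The form $\beta$ is obtained from $\lambda$ by change of coefficients. So this basis is symplectic, with $e\otimes\eps_\pm$ dual to $f\otimes\eps_\mp$, and
\begin{equation}\label{sum}
\Arf(\psi_D)=\sum_{(e,f)}\big(\psi_D(e\otimes\eps_+)\,\psi_D(f\otimes\eps_-)+\psi_D(e\otimes\eps_-)\,\psi_D(f\otimes\eps_+)\big).
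\end{equation}
By the definition of $\psi_D$, the value $\psi_D(e\otimes\eps_\pm)$ is the sum of $\langle\eps_\pm,w\eps_\pm\rangle$ over the double points of $e$, where $w\in\DD$ is the holonomy of the double point loop. The same holds for $f$. A loop with $w=1$ contributes zero.

In the $\pi/\pi'$-cover of $D_{i'}$, the lifts of $(e_k,f_k)$ are indexed by cosets $s\pi'$. Their essential double point loops are $sc_ks^{-1}$ and $(sg_k)c_k(sg_k)^{-1}$. The pairs in $D$ over such a lift can contribute to \eqref{sum} only if both loops have nontrivial $\Phi$-holonomy. By \eqref{hol}, this requires $k\leq j$, and requires that both $s$ and $sg_k$ be congruent to $1$ or $g_j$ modulo $\pi'$. By the choice of $\pi'$, this forces $k=j$ and $s\in\pi'$.

For that one lift, the two loops have $\Phi$-holonomies $h\gamma_1h^{-1}$ and $h'\gamma_2h'^{-1}$ for some $h,h'\in\Gamma*\Gamma$. Both loops therefore lift to closed loops in every sheet of $D$. Let $(h_1,h_2)$ and $(h_1',h_2')$ be the images of $h$ and $h'$ in $\Theta\times\Theta$. Now choose $\omega_2=h_2$ and $\omega_1=h_1'$. Using ($\Gamma$2), choose $\chi_1$ and $\chi_2$ so that
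\[
\chi_1(h_1\gamma h_1^{-1})=1,\qquad\chi_2(h_2'\gamma h_2'^{-1})=1 .
\]
The $\DD$-holonomy of the first loop, lifted to the sheet $(\theta_1,\theta_2)$, is conjugate to that of $\gamma_1$ at the sheet $(\theta_1h_1,\theta_2h_2)$. It is therefore trivial unless $\theta_2=1$. Likewise the holonomy of the second loop is trivial unless $\theta_1=1$.

So only the pair $(e,f)$ in the sheet $(1,1)$ contributes to \eqref{sum}. Its two holonomies are conjugate to $r_0$ and $r_1$. They are therefore $r_b$ and $r_{b'}$ with $b$ even and $b'$ odd. Then $\psi_D(e\otimes\eps_\pm)=t^{\pm b}$ and $\psi_D(f\otimes\eps_\pm)=t^{\pm b'}$, so
\[
\BL(A,\cE)=t^{b-b'}+t^{b'-b}.
\]
Since $b-b'$ is odd, this contradicts \eqref{odd} and \eqref{first}. Hence $M'$ has no $\cZ$-compactification.
\end{proof}

\section{Questions}

Theorem \ref{main} shows that any characterization of $\cZ$-compactifiable manifolds must use more than the simple proper homotopy type. We do not offer such a characterization, and our examples have three special features that may or may not be essential.

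The congruence on $n$ comes from Cappell's form. The groups $\mathrm{UNil}_*(\ZZ;\ZZ,\ZZ)$ are also nonzero in degrees congruent to $3$ modulo $4$ \cite{CD04}, but the invariant of \S\ref{BLsec} does not apply there.

\begin{question}
Does Theorem \ref{main} hold in every dimension $n\geq6$?
\end{question}

Lemma \ref{confine} depends on solvable quotients of the kernels in the tower. A pseudo-collar has no such quotients far out.

\begin{question}
Among pseudo-collarable open $n$-manifolds, is $\cZ$-compactifiability an invariant of simple proper homotopy type?
\end{question}

Finally, our obstruction depends on involutions in the fundamental groups of neighborhoods of infinity.

\begin{question}
Let $M$ and $M'$ be simple proper homotopy equivalent open $n$-manifolds, $n\geq6$, whose fundamental groups at infinity are represented by torsion-free groups. If $M$ is $\cZ$-compactifiable, must $M'$ be?
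\end{question}

\end{document}
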